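\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\pd}{\partial}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\ad}{ad}
\allowdisplaybreaks

\begin{document}
\title[Nonlocal symmetries and coverings of the Majda--Biello system]{On nonlocal symmetries, conservation laws and coverings of the Majda--Biello system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Majda--Biello system is a pair of coupled equations of KdV type for the amplitudes of interacting Rossby waves. It contains a real parameter $d$. For $d\ne0$, Vodov\'a-Jahnov\'a showed that it has exactly three generalized symmetries and four local conservation laws.

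We prove the same in the remaining case $d=0$, and for every $d$ we remove the assumption of locality. Each finite-dimensional covering of the system, of any differential order, is locally equivalent to one built from the four conservation laws and four commuting vector fields. The only symmetries in these coverings are the two translations and the scaling. The system for the four potentials has no nontrivial conservation laws, and every zero-curvature representation is gauge equivalent to an abelian one.
\end{abstract}
\maketitle

\section{Introduction}

Long Rossby waves trapped near the equator can exchange energy with barotropic waves that reach the midlatitudes. Majda and Biello \cite{MB,BM} reduced this interaction to the amplitude equations
\begin{equation}\label{syst}
u_t=du_{xxx}-(uv)_x,\qquad v_t=v_{xxx}-uu_x .
\end{equation}
In their model $d=1-(2m+1)^{-2}$, where $m$ is the meridional index. We allow $d$ to be any real number.

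Write $u_j,v_j$ for the $j$th $x$-derivatives of $u,v$, write $D$ and $D_t$ for the total derivatives in $x$ and $t$, and put $\bu=(u,v)$. The system has four conservation laws $D_t\rho_i=D\sigma_i$:
\begin{equation}\label{laws}
\begin{aligned}
\rho_1&=u,&\sigma_1&=du_2-uv,\\
\rho_2&=v,&\sigma_2&=v_2-\tfrac12u^2,\\
\rho_3&=\tfrac12(u^2+v^2),&\sigma_3&=d(uu_2-\tfrac12u_1^2)+vv_2-\tfrac12v_1^2-u^2v,\\
\rho_4&=-\tfrac12(du_1^2+v_1^2+u^2v),\quad&\sigma_4&=\tfrac12(\sigma_1^2+\sigma_2^2)-du_1D\sigma_1-v_1D\sigma_2 .
\end{aligned}
\end{equation}
The variational derivatives of the densities are
\[
G^1=(1,0),\quad G^2=(0,1),\quad G^3=(u,v),\quad G^4=(\sigma_1,\sigma_2),
\]
and (\ref{syst}) has the Hamiltonian form $\bu_t=DG^4$. The potentials $(w^1,\dots,w^4)=(p,q,r,s)$ are defined by $w^i_x=\rho_i$, $w^i_t=\sigma_i$. Put
\[
G^5=(p,q)+xG^3+3tG^4 .
\]
Then the two translations and the scaling have the characteristics
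\begin{equation}\label{lie}
DG^3=\bu_x,\qquad DG^4=\bu_t,\qquad DG^5=2\bu+x\bu_x+3t\bu_t .
\end{equation}

Vodov\'a-Jahnov\'a \cite{V} proved that for $d\neq0$ the lists (\ref{laws}) and (\ref{lie}) contain all local conservation laws and generalized symmetries. She left the case $d=0$ for later study, and suggested using the potentials to construct nonlocal symmetries and conservation laws. Classes of systems containing (\ref{syst}) have also been tested for integrability by Meshkov \cite{Me} and, recently, by Mikhailov, Novikov and Wang \cite{MNW}. These classifications identify the systems with a hierarchy of local symmetries. They do not describe the nonlocal structures of the other systems.

Potentials, Lax pairs, B\"acklund transformations and the pseudopotentials of Wahlquist and Estabrook \cite{WE} are all instances of coverings in the sense of Krasil'shchik and Vinogradov \cite{KV}. Igonin \cite{I} introduced Lie algebras that govern coverings of all orders. Igonin and Manno \cite{IM} computed them, up to nilpotent ideals, for several integrable multicomponent systems. Complete hierarchies of potential conservation laws are known for diffusion--convection equations \cite{PI}; see also \cite{KP}. We know of no results of either kind for (\ref{syst}).

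Below we solve both the local and the nonlocal problem for every real $d$. Theorem~\ref{t:local} extends the result of \cite{V} to $d=0$, where the first equation has order one and the leading matrix is singular. Theorem~\ref{t:cov} gives a normal form for all finite-dimensional coverings. There is no restriction on their order or on their dependence on $x$ and $t$, and no nilpotent part is left undetermined. Theorem~\ref{t:nonlocal} shows that no such covering carries a new symmetry, and that all nonlocal conservation laws become trivial once $p,q,r,s$ are adjoined.

Our method starts from the linearized symmetry equation and the formal diagonalization of \cite{MSY}. We apply the linearized equation also to the characteristic element of a covering, an invariant introduced for zero-curvature representations by Marvan \cite{Ma} and Sakovich \cite{Sa}. The idea that the top-order part of a covering is central comes from \cite{I,IM}. For $d\ne0$ we use one result of \cite{V}, stated as Lemma~\ref{l:V}. For $d=0$ we use no earlier classification.

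\section{Preliminaries}

All functions are smooth and depend on finitely many variables. We work on a coordinate box around a point and shrink it when convenient. A function of $x,t,u_j,v_j$ alone is called \emph{local}. Pairs are treated as columns when a matrix acts on them.

A \emph{covering} of (\ref{syst}) is a finite system
\begin{equation}\label{cov}
z^a_x=X^a,\qquad z^a_t=T^a,\qquad a=1,\dots,n,
\end{equation}
where $X^a,T^a$ depend on $x,t,z,u_j,v_j$, and the total derivatives $D,D_t$, extended by (\ref{cov}), commute. Two coverings are \emph{equivalent} if they differ by an invertible change of the $z^a$, which may depend on $x,t,u_j,v_j$. We write $f'=Df$ and $\dot f=D_tf$. A \emph{first integral} is a function with $f'=\dot f=0$.

The linearization of the right-hand side of (\ref{syst}) is $D\M$, where
\[
\M=\begin{pmatrix}dD^2-v&-u\\-u&D^2\end{pmatrix}.
\]
A \emph{symmetry} in a covering is a pair of functions $Q$ with $\dot Q=D\M Q$. These are the shadows of \cite{KV}: we do not require that $Q$ extend to the $z^a$. A \emph{cosymmetry} is a pair $G$ with $\dot G=\M DG$, that is,
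\begin{equation}\label{cos}
\dot G_1=dG_1'''-vG_1'-uG_2',\qquad \dot G_2=G_2'''-uG_1' .
\end{equation}
If $G$ is a cosymmetry, then $G'$ is a symmetry. Substitution shows that $G^1,\dots,G^5$ are cosymmetries. A \emph{conservation law} is a pair $(\rho,\sigma)$ with $\dot\rho=\sigma'$. It is \emph{trivial} if it equals $(f',\dot f)$ for a function $f$ on the covering. For $n=0$ these are the usual local notions.

On any covering we define vector fields $U_j,V_j$ for all $j\in\mathbb Z$ by
\[
U_j=\pd_{u_j},\quad V_j=\pd_{v_j}\quad\text{for large }j,\qquad U_{j-1}=[U_j,D],\quad V_{j-1}=[V_j,D].
\]
They do not depend on the choice of the coordinates $z^a$. On local functions they act as $\pd_{u_j},\pd_{v_j}$ for $j\ge0$, and as zero for $j<0$.

A vector field $Z$ is \emph{vertical} if it annihilates all local functions. For such a field put $Z'=[D,Z]$ and $\dot Z=[D_t,Z]$. The vertical fields
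\[
B=U_{-1},\qquad C=V_{-1}
\]
form the characteristic element of the covering. Note that $U_{-2}=-B'$ and $U_{-3}=B''$, and similarly for $C$.

Let $f$ be a function or a vertical field; in the second case $U_jf$ means $[U_j,f]$. The \emph{linearization} of $f$ is the row of formal series
\[
f_*=\Bigl(\sum_{j\in\mathbb Z}(U_jf)D^j,\ \sum_{j\in\mathbb Z}(V_jf)D^j\Bigr).
\]
Products of series are compositions, with the rule $D\circ f=fD+f'$. A dot on a series acts on its coefficients. The symbol $O(k)$ stands for a series of order at most $k$.

\begin{lemma}\label{l:lin}
In any covering the following hold.
\begin{enumerate}
\item[(a)] $(f')_*=D\circ f_*$ and $(\dot f)_*=(f_*)^{\displaystyle\cdot}+f_*D\M$. In particular, $f'=0$ implies $f_*=0$.
\item[(b)] The pair $G=(B,C)$ satisfies (\ref{cos}).
\item[(c)] If $G$ is a cosymmetry or $G=(B,C)$, then the matrix $S=G_*$ satisfies
\begin{align}
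\dot S_{11}-d[D^3,S_{11}]+vDS_{11}-S_{11}Dv+uDS_{21}-S_{12}Du&=-G_2',\label{L11}\\
\dot S_{12}+S_{12}D^3-dD^3S_{12}+vDS_{12}+uDS_{22}-S_{11}Du&=-G_1',\label{L12}\\
\dot S_{21}+dS_{21}D^3-D^3S_{21}-S_{21}Dv+uDS_{11}-S_{22}Du&=-G_1',\label{L21}\\
\dot S_{22}-[D^3,S_{22}]+uDS_{12}-S_{21}Du&=0.\label{L22}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
The first formula in (a) restates the definition of $U_j,V_j$. That definition also says that $D\circ\mathcal U=0$, where $\mathcal U=(\sum U_jD^j,\sum V_jD^j)$.

The second formula says that $([U_j,D_t],[V_j,D_t])$ is the coefficient of $D^j$ in $\mathcal UD\M$. For large $j$ this is the chain rule. On both sides the term with index $j-1$ is the bracket of the term with index $j$ with $D$, because $[D,D_t]=0$ and $D\circ\mathcal U=0$. Hence the formula holds for all $j$.

The part of $\mathcal U$ of negative order is $D^{-1}\circ(B,C)$. So the coefficient of $D^{-1}$ in $\mathcal UD\M$ is obtained by applying to $(B,C)$ the formal adjoint of $D\M$, which is $-\M D$. The case $j=-1$ therefore gives (b).

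Finally, (c) is the linearization of (\ref{cos}), computed by (a).
\end{proof}

\begin{remark}\label{r:tri}
Let $d\ne0$ and write $S=\sum S^{(j)}D^j$. For $j\ge-1$, each entry of $(S^{(j)})'$ is a linear combination of entries of the $S^{(i)}$ with $i>j$ and their total derivatives, with coefficients polynomial in the $u_k,v_k$. To see this, take the coefficient of $D^{j+2}$ in (\ref{L11})--(\ref{L22}). For the off-diagonal entries with $d\ne1$, take the coefficient of $D^{j+3}$ instead and apply $D$.
\end{remark}

\begin{lemma}\label{l:triv}
If $B=C=0$, then the variables $z^a$ can be replaced by first integrals. The same holds in a covering with variables $p,q,z^1,\dots,z^n$ if $B'=C'=0$.
\end{lemma}

\begin{proof}
Put $m=0$ in the first case. In the second put $m=-1$, $u_{-1}=p$ and $v_{-1}=q$. Then $U_j=V_j=0$ for $j<m$. If each of $A,\tilde A$ is one of the letters $U,V$, then
\[
[[A_i,\tilde A_j],D]=[A_{i-1},\tilde A_j]+[A_i,\tilde A_{j-1}].
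\]
Induction upwards in $j$, and for each $j$ downwards in $i$, shows that all these fields commute.

For $j\ge m$ they project onto $\pd_{u_j},\pd_{v_j}$. By the Frobenius theorem we can choose the $z^a$ so that $z^a_*=0$. Lemma~\ref{l:lin}(a) gives $X^a_*=T^a_*=0$, so $X^a,T^a$ depend only on $x,t,z$. A second application of the Frobenius theorem finishes the proof.
\end{proof}

Let $\W$ be the covering with the variables $p,q,r,s$, and let $\K$ be the ring of functions on it. Let $\PP\subset\K$ consist of the polynomials in $x,w^i,u_j,v_j$ whose coefficients are functions of $t$. On $\W$ we have $U_j=\pd_{u_j}$ and $V_j=\pd_{v_j}$ for $j\ge1$, and
\begin{equation}\label{fields}
\begin{gathered}
U_0=\pd_u-du_1\pd_s,\qquad V_0=\pd_v-v_1\pd_s,\qquad (B,C)=\sum_{i=1}^4G^i\pd_{w^i},\\
[V_2,C]=[V_0,V_1]=\pd_s,\qquad [V_0,C]=\pd_r .
\end{gathered}
\end{equation}
The fields $\pd_x,\pd_t,\pd_{w^i}$ commute with $D$ and $D_t$.

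\begin{lemma}\label{l:pol}
Let $f\in\K$.
\begin{enumerate}
\item[(a)] If $U_jf,V_jf\in\PP$ for all $j\ge-1$, then $f-g(x,t)\in\PP$ for some $g$.
\item[(b)] If $f'\in\PP$, then $f\in\PP$. If $f'=0$, then $f=f(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), formulas (\ref{fields}) show successively that the derivatives of $f$ in $s,r,q,p$ and in all $u_j,v_j$ belong to $\PP$.

In (b), we have $U_{j-1}f=U_j(f')-(U_jf)'$, and the same for $V$. By downward induction (a) applies, and then $g_x\in\PP$. If $f'=0$, all the derivatives just considered vanish.
\end{proof}

This proof obtains every first partial derivative of $f$ by applying fixed differential operators to $f'$ and $\dot f$. Hence, if a trivial conservation law $(f',\dot f)$ on $\W$ depends smoothly on parameters, then $f$ can be chosen to do so too.

By a \emph{potential over $\W$} we mean a function $f$, on a covering containing $\W$, such that $f',\dot f\in\K$. Every conservation law on $\W$ has one, since we may adjoin it as a new variable. The series $f_*=D^{-1}\circ(f')_*$ has coefficients in $\K$. Whenever the law $(f',\dot f)$ turns out to be trivial, we subtract a first integral from $f$ so that $f\in\K$. Every symmetry $Q$ on $\W$ has the form $G'$, where the cosymmetry $G$ consists of potentials of the two conservation laws $(Q,\M Q)$.

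\begin{lemma}[{\cite[Lemma 2]{V}}]\label{l:V}
For $d\ne0$, every local cosymmetry of (\ref{syst}), with explicit dependence on $x,t$ allowed, is a linear combination of $G^1,\dots,G^4$ with constant coefficients.
\end{lemma}

We shall apply this lemma only to polynomial cosymmetries.

\section{Main results}

We first determine the symmetries, cosymmetries and conservation laws on $\W$ in Propositions \ref{p:zero}--\ref{p:laws}. We then reduce an arbitrary covering to $\W$, one variable at a time.

The case $d=0$ needs two more lemmas. In this case the first equation of (\ref{syst}) is a continuity equation. On the set $u\ne0$ we use the Lagrangian derivatives
\[
D_\tau=D_t+vD,\qquad D_y=u^{-1}D .
\]
They commute, and $D_\tau p=0$, $D_yp=1$. From
\begin{gather*}
D_\tau u=-uv_1,\qquad D_\tau u_1=-uv_2-2u_1v_1,\\
D_\tau u_2=-uv_3-3u_1v_2-3u_2v_1,\qquad D_\tau v=v_3-uu_1+vv_1
\end{gather*}
we obtain
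\begin{equation}\label{phi}
D_\tau\frac{u_1}{u^2}=-\frac{v_2}u,\qquad
D_\tau\phi=\frac{3vv_1}{u^2}-\frac{u_1}u,\qquad\text{where}\quad
\phi=\frac v{u^2}+\frac{u_2}{u^3}-\frac{3u_1^2}{2u^4}.
\end{equation}

\begin{lemma}\label{l:tau}
Let $d=0$ and $u\ne0$.
\begin{enumerate}
\item[(a)] In a covering with $n$ variables, the equation $D_\tau f=0$ has at most $n+2$ functionally independent solutions.
\item[(b)] If $f\in\K$ and $D_\tau f=0$, then $f=f(p)$.
\item[(c)] If $f\in\K$ and $D_\tau f=\kappa(p)u_1/u+\mu(p)u$, then $\kappa=\mu=0$.
\item[(d)] If a potential $f$ over $\W$ satisfies the equation in \textup{(c)}, then $\kappa=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take finitely many solutions, and choose $N$ so that they do not depend on $u_j,v_j$ for $j>N$. They are annihilated by all the fields
\[
\ad_{D_\tau}^k\pd_{u_j},\quad \ad_{D_\tau}^k\pd_{v_j},\qquad j>N,\ k\ge0 .
\]
The components of these fields along $u_0,\dots,u_N,v_0,\dots,v_N$ are polynomials in the $u_i,v_i$ that do not depend on the covering. It suffices to show that these component vectors span $\mathbb R^{2N+2}$ at one point, because then they do so on a dense open set.

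Take the point where $u=1$ and all other $u_i,v_i$ vanish. There $D_\tau u_i=D_\tau v_i=0$. So $-\ad_{D_\tau}$ acts on the components at this point as the Jacobian matrix $J$ of $D_\tau$. Identify the linear forms $\mathrm du_i$ and $\mathrm dv_i$ with the rows $(\xi^i,0)$ and $(0,\xi^i)$. Then $J$ acts on linear forms as multiplication by
\[
\begin{pmatrix}0&-\xi\\-\xi&\xi^3\end{pmatrix}.
\]
If the span is smaller than claimed, there is a nonzero form $\ell$ such that all $\ell J^k$ have degree at most $N$ in $\xi$. They span a finite-dimensional invariant space, on which $J$ has a complex eigenvalue $\lambda$. This forces $\lambda^2-\lambda\xi^3-\xi^2=0$ identically in $\xi$, which is impossible.

(b) All $D_y^kf$ are solutions, and $(D_yf)_*=u^{-1}D\circ f_*-(u^{-2}f',0)$. Suppose that the first entry of $f_*$ has order at least $0$, or that the second entry is nonzero. Then the corresponding entries of $(D_y^kf)_*$ have strictly increasing orders. So the functions $D_y^kf$ are independent on an open set, contrary to (a).

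Thus $U_jf=0$ for $j\ge0$, and $V_jf=0$ for all $j$. By (\ref{fields}), $f=f(x,t,p)$. The equation becomes $f_t+vf_x=0$, so $f=f(p)$.

(c) We begin with two formulas valid for any function $f$. Put $g=D_\tau f$ and $f_*=(a,b)$, with $a=\sum a_jD^j$. Lemma~\ref{l:lin}(a) gives
\[
g_*=\bigl(\dot a+vDa-aDv-bDu,\ \ \dot b+vDb+bD^3-aDu+f'\bigr).
\]
Suppose that $a=O(k)$ with $k\ge1$, and that the second entry of $g_*$ is $O(1)$. Then $b=ua_kD^{k-2}+O(k-3)$. The coefficients of $D^k$ and $D^{k-1}$ in the first entry give
\begin{align}
D_\tau(u^{k+1}a_k)&=u^{k+1}U_kg,\label{top1}\\
D_\tau(u^ka_{k-1})&=u^{k+1}a_k\Bigl(\tbinom{k+1}2\frac{v_2}u+u\Bigr)+u^kU_{k-1}g.\label{top2}
\end{align}

We prove (c) by induction on $k\ge2$, where $a=O(k)$. By (\ref{top1}) and (b), $a_k=c(p)u^{-k-1}$.

Let $k=2$. The function $h=f-c\phi$ does not depend on $u_j$ for $j\ge2$, and
\begin{equation}\label{heq}
D_\tau h=(\kappa+c)\frac{u_1}u+\mu u-3c\frac{vv_1}{u^2}.
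\end{equation}
The formula for $b$, applied to $h$ with $k=1$, gives $V_jh=0$ for $j\ge0$. So $h=h(x,t,p,q,r,u,u_1)$, and the left-hand side of (\ref{heq}) is
\[
h_t+vh_x+(v_2+v^2-\tfrac12u^2)h_q+(\sigma_3+v\rho_3)h_r-uv_1h_u-(uv_2+2u_1v_1)h_{u_1}.
\]
The coefficients of $v_1^2,\ vv_1,\ v^2,\ v_2,\ v_1$ show in turn that $h_r,\ c,\ h_q,\ h_{u_1},\ h_u$ vanish. The terms free of the $v_j$ then read $h_t=\kappa u_1/u+\mu u$, so $\kappa=\mu=0$.

Let $k\ge3$. By (\ref{top2}) and (\ref{phi}),
\begin{equation}\label{descent}
D_\tau\Bigl(u^ka_{k-1}+\tbinom{k+1}2c\,\frac{u_1}{u^2}\Bigr)=cu .
\end{equation}
The function in brackets does not depend on $u_j$ for $j\ge k$, since $\pd_{u_k}a_{k-1}=\pd_{u_{k-1}}a_k=0$. The induction hypothesis gives $c=0$, and it then applies to $f$ itself.

(d) The coefficients $a_j$ still belong to $\K$. Hence (\ref{descent}) and (c) show that $a=O(2)$, and we again obtain (\ref{heq}) for $h=f-c\phi$. Apply (\ref{top1}) and (\ref{top2}) to $h$ with $k=1$. The first gives $D_\tau(u^2U_1h)=(\kappa+c)u$. By (c) and (b), $\kappa=-c$ and $u^2U_1h=e(p)$. The second, with (\ref{phi}), gives
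\[
D_\tau\Bigl(uU_0h+e\,\frac{u_1}{u^2}-2c\phi\Bigr)=2c\,\frac{u_1}u+(e+\mu)u .
\]
By (c), $c=0$. Hence $\kappa=0$.
\end{proof}

For a series $A$ with local coefficients and a symmetry $Q$, let $A_Q$ be the series obtained by replacing each coefficient $f$ by $f_*(Q)$.

\begin{lemma}\label{l:diag}
Let $d=0$. There are series
\[
\Theta=\begin{pmatrix}1&\alpha\\ \beta&1\end{pmatrix},\qquad \Lambda=\operatorname{diag}(\Lambda_1,\Lambda_2),
\]
with coefficients polynomial in the $u_j,v_j$, such that $\M D\Theta-\dot\Theta=\Theta\Lambda$ and
\begin{align*}
\alpha&=-uD^{-2}+O(-3),&\Lambda_1&=-vD-u^2D^{-1}+O(-2),\\
\beta&=uD^{-2}+O(-3),&\Lambda_2&=D^3+u^2D^{-1}+O(-2).
\end{align*}
If $G$ is a cosymmetry in any covering and $Q=G'$, then
\begin{equation}\label{R}
\Theta^{-1}(G_*D\Theta-\Theta_Q)=\operatorname{diag}(R_1,R_2),
\end{equation}
where
\begin{equation}\label{Req}
\dot R_1-[\Lambda_1,R_1]=-Q_2D+O(-1),\qquad \dot R_2-[\Lambda_2,R_2]=O(-1).
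\end{equation}
\end{lemma}

\begin{proof}
The diagonal entries of the required identity say that $\Lambda_1=-vD-uD\beta$ and $\Lambda_2=D^3-uD\alpha$. The other two entries become
\[
\alpha D^3=-uD-vD\alpha-\dot\alpha+\alpha uD\alpha,\qquad
D^3\beta=uD+\dot\beta-\beta vD-\beta uD\beta .
\]
They determine $\alpha$ and $\beta$ recursively.

Put $\mathcal N=\M D$ and $L=G_*D$. Lemma~\ref{l:lin}(c) says that $\dot L-[\mathcal N,L]=\mathcal N_Q$. Since $Q$ is a symmetry, the operation $A\mapsto A_Q$ commutes with the dot. Applying it to the identity for $\Theta$ gives
\[
\mathcal N_Q\Theta+\mathcal N\Theta_Q-\dot\Theta_Q=\Theta_Q\Lambda+\Theta\Lambda_Q .
\]
It follows that $H=L\Theta-\Theta_Q$ satisfies $\dot H=\mathcal NH-H\Lambda+\Theta\Lambda_Q$. Hence $R=\Theta^{-1}H$ satisfies $\dot R-[\Lambda,R]=\Lambda_Q$. The off-diagonal entries of $R$ vanish, because $\Lambda_2$ has order three and $\Lambda_1=O(1)$. The diagonal entries satisfy (\ref{Req}).
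\end{proof}

Write $R_2=\sum l_jD^j$. The second equation in (\ref{Req}) gives
\begin{equation}\label{fast}
3l_j'=\dot l_{j+2}-3l_{j+1}''-l_{j+2}'''-[\Lambda_2-D^3,R_2]_{j+2},\qquad j\ge-2,
\end{equation}
where the last subscript selects the coefficient of $D^{j+2}$. The right-hand side involves only the $l_i$ with $i>j$.

\begin{proposition}\label{p:zero}
For $d=0$, every symmetry on $\W$ is a linear combination of the symmetries (\ref{lie}) with constant coefficients.
\end{proposition}

\begin{proof}
We may assume $u\ne0$: a smooth function that is polynomial on each side of $u=0$ is a single polynomial. Write the symmetry as $Q=G'$, where $G$ consists of potentials over $\W$. The series $R_1,R_2$ have coefficients in $\K$.

\emph{The order of $R_2$.} Let $R_2=O(m)$ with $m\ge3$. By (\ref{fast}) and Lemma~\ref{l:pol}, $l_m$ and $l_{m-1}$ depend only on $t$. Also $l_{m-2}$ and $l_{m-3}$ depend only on $x,t$, and $3l_{m-2}'=\dot l_m$.

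Suppose that $m\ge4$. The case $j=m-4$ of (\ref{fast}) shows that $l_{m-4}-\frac m3l_mu^2$ depends only on $x,t$. All contributions of $l_m$ and $l_{m-1}$ to the commutator in (\ref{fast}) are $x$-derivatives of local functions. Hence the case $j=m-5$ shows that $l_{m-5}$ is local.

Now take $j=m-6$ and compute modulo $x$-derivatives of local functions. The only other contribution to the commutator is
\[
-u^2l_{m-2}'-(m-2)l_{m-2}(u^2)'\equiv(m-3)l_{m-2}'u^2 .
\]
Since $D_t(u^2)\equiv-u^2v_1$, we obtain
\[
3l_{m-6}'\equiv-\tfrac m3l_mu^2v_1+\nu(t)u^2
\]
for some $\nu$. In particular $l_{m-6}'$ is local, so each $\pd_{w^i}l_{m-6}$ depends only on $t$. Therefore $3l_{m-6}'\equiv\sum k_i(t)\rho_i$. Taking the variational derivative in $v$ gives
\[
\tfrac{2m}3l_muu_1=k_2+k_3v+k_4\sigma_2 ,
\]
so $l_m=0$. We conclude that
\[
R_2=l_3(t)D^3+l_2(t)D^2+l_1(x,t)D+O(0),\qquad 3\pd_xl_1=\dot l_3 .
\]

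\emph{The order of $R_1$.} The first equation in (\ref{cos}) reads $D_\tau G_1=-uQ_2$. Write
\[
\hat R=R_1-G_1D_y=\sum_{j\le k}c_jD_y^j,\qquad \Gamma=\Lambda_1+vD=-uD_y^{-1}+O(-2).
\]
Here $c_1$ is a potential over $\W$, and the other $c_j$ belong to $\K$. Since $D_\tau$ commutes with $D_y$, the first equation in (\ref{Req}) becomes
\[
\sum_j(D_\tau c_j)D_y^j=[\Gamma,\hat R]+O(-1).
\]
If $k\ge2$, the coefficients of $D_y^k$ and $D_y^{k-2}$ give
\[
D_\tau c_k=0,\qquad D_\tau c_{k-2}=kc_k\,u_1/u+(D_yc_k)\,u .
\]
Parts (b) and (d) of Lemma~\ref{l:tau} show that $c_k=0$.

So we may take $k=1$, and then $D_\tau c_1=0$. By Lemma~\ref{l:tau}(b), $D_yc_1$ is a function of $p$. Hence $c_1+c(p)$ is a first integral for a suitable $c$. After adding this first integral to $G_1$ we have
\[
G_1\in\K,\qquad R_1=u^{-1}\bigl(G_1-c(p)\bigr)D+O(0).
\]

\emph{Solving for $Q$.} By (\ref{R}), the entries $(1,1)$, $(1,2)$ and $(2,2)$ of $G_*D$ equal $R_1$, $-l_3uD$ and $R_2$, up to $O(0)$. Thus $U_jG_1=V_jG_1=0$ for $j\ge1$, and
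\[
uU_0G_1=G_1-c,\qquad V_0G_1=-l_3u,\qquad V_1Q_2=l_2'+l_1=l_1 .
\]
By (\ref{fields}), $G_1=c(p)+u(g-l_3v)$ with $g=g(x,t,p,q,r)$. Hence
\[
Q_2=-u^{-1}D_\tau G_1=l_3v_t+gv_1+\dot l_3v-D_\tau g .
\]
The relation $V_1Q_2=l_1$ becomes $g+v_1g_r=l_1$, so $g=l_1$. With $\gamma(t)=\pd_xl_1=\dot l_3/3$ we get
\[
Q=l_3\bu_t+l_1\bu_x+\bigl((c_p+\gamma)u,\ 2\gamma v-\pd_tl_1\bigr).
\]
The second component of the symmetry equation now reads
\[
(\pd_tl_1)v_1+2\dot\gamma v-\pd_t^2l_1+2(c_p-\gamma)uu_1+c_{pp}u^3=0 .
\]
So $\pd_tl_1=0$, and $c_p=\gamma$ is constant. Therefore $Q-\gamma DG^5$ is a constant combination of $\bu_t$ and $\bu_x$.
\end{proof}

\begin{proposition}\label{p:cos}
For every $d$, each cosymmetry on $\W$ is a linear combination of $G^1,\dots,G^5$ with constant coefficients.
\end{proposition}

\begin{proof}
For $d=0$ apply Proposition~\ref{p:zero} to $G'$, and note that a cosymmetry with $G'=0$ is constant. From now on let $d\ne0$.

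\emph{$G$ is polynomial.} By Remark~\ref{r:tri} and Lemma~\ref{l:pol}(b), the entries of $S^{(j)}$ belong to $\PP$ for $j\ge-1$. So $G-g(x,t)\in\PP^2$ for some pair $g$. The coefficients of $u$ in (\ref{cos}) give $g_x\in\PP^2$, whence $G\in\PP^2$.

Give $x,p,q,r,s$ the weights $-1,1,1,3,5$, and give $u_j,v_j$ the weight $j+2$. The cosymmetry equation expresses $\pd_tG$ as the image of $G$ under a $t$-independent operator that raises weights by three. But $\pd_t^kG$ contains only monomials already present in $G$. So it vanishes for large $k$, and $G$ is polynomial in $t$ as well.

\emph{Degree at most one.} Let $y^a$, for $a\in\{x,t,1,2,3,4\}$, denote the variables $x,t,w^1,\dots,w^4$. The derivatives $\pd_a=\pd/\pd y^a$ take cosymmetries to cosymmetries. Suppose that $G$ has degree at most one in the $y^a$. By Lemma~\ref{l:V},
\[
G=\sum_a\sum_{j=1}^4c_{aj}\,y^aG^j+G^0,
\]
where the $c_{aj}$ are constants and $G^0$ is polynomial in the $u_j,v_j$.

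Evaluate (\ref{cos}) at the points where $u_j=v_j=0$ for all $j\ge1$. Total derivatives of polynomials in the $u_j,v_j$ vanish there. We obtain
\[
\sum c_{aj}\theta_{aj}=0,\qquad
\theta_{aj}=(D_ty^a)\,G^j+(Dy^a)\begin{pmatrix}v&u\\u&0\end{pmatrix}G^j .
\]
Each $\theta_{aj}$ is homogeneous in $u,v$. Those of degree at most one have $a\in\{x,t\}$. The others, sorted into rows by degree and by parity in $u$, are
{\small
\begin{align*}
&\theta_{11}=(0,u^2),\quad\theta_{22}=(uv,-\tfrac12u^2),\quad\theta_{x3}=-2\theta_{t4}=(2uv,u^2);\\
&\theta_{12}=(u^2,-uv),\quad\theta_{21}=(v^2-\tfrac12u^2,uv);\\
&\theta_{13}=(u^2v,u^3-uv^2),\quad\theta_{31}=\tfrac12(v^3-u^2v,u^3+uv^2);\\
&\theta_{23}=(2uv^2-\tfrac12u^3,\tfrac12u^2v),\quad\theta_{32}=(\tfrac12uv^2+\tfrac12u^3,-u^2v),\quad\theta_{x4}=-(uv^2+\tfrac12u^3,u^2v);\\
&\theta_{14}=-\tfrac12(u^4,u^3v),\quad\theta_{41}=(\tfrac18u^4,-\tfrac12u^3v);\\
&\theta_{33}=(uv^3,\tfrac12u^4-\tfrac12u^2v^2),\quad\theta_{24}=(-uv^3,\tfrac14u^4-u^2v^2),\quad\theta_{42}=(-\tfrac12u^3v,\tfrac18u^4+\tfrac12u^2v^2);\\
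&\theta_{34}=(\tfrac14u^3v^2-\tfrac14u^5-\tfrac12uv^4,-\tfrac12u^2v^3),\quad\theta_{43}=(\tfrac18u^5-\tfrac12u^3v^2,\tfrac12u^2v^3-\tfrac38u^4v);\\
&\theta_{44}=(\tfrac18u^5v,\tfrac14u^4v^2-\tfrac1{16}u^6).
\end{align*}}%
The relation splits into one relation for each row. In every row except the first the vectors are linearly independent; for the fourth row the determinant of the coefficients is $-21/8$. The first row gives $c_{11}=c_{22}$. So $G-c_{11}G^5$ is local, and Lemma~\ref{l:V} applies to it.

\emph{Higher degree.} If some cosymmetry has degree at least two in the $y^a$, differentiation produces a cosymmetry $G$ of degree exactly two. By the previous step, $\pd_aG$ equals $\lambda_aG^5$ plus a combination of $G^1,\dots,G^4$, with $\lambda_a$ constant. Hence $\lambda_a\pd_bG^5=\lambda_b\pd_aG^5$ for all $a,b$. If some $\lambda_a\ne0$, all the $\pd_bG^5$ are proportional, whereas $\pd_pG^5=G^1$ and $\pd_qG^5=G^2$. So all $\lambda_a$ vanish, which contradicts the degree of $G$.
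\end{proof}

\begin{proposition}\label{p:laws}
For every $d$, each conservation law on $\W$ is trivial, and each symmetry on $\W$ is a linear combination of the symmetries (\ref{lie}) with constant coefficients.
\end{proposition}

\begin{proof}
Write $\pd_i=\pd_{w^i}$. Let $(\rho,\sigma)$ be a conservation law on $\W$, and adjoin its potential $z$ as a new variable. Let $z_i$ be potentials of the laws $(\pd_i\rho,\pd_i\sigma)$. For a vertical field $Z$ put $\vartheta(Z)=Zz-\sum z_i\,Zw^i$. Since $Z\rho=\sum(Zw^i)\pd_i\rho$, we have $\vartheta(Z')=\vartheta(Z)'$, and the same holds for the dot. By Lemma~\ref{l:lin}(b),
\begin{equation}\label{char}
G=(\vartheta(B),\vartheta(C))=(Bz,Cz)-\sum_{i=1}^4z_iG^i
\end{equation}
is a cosymmetry. Note that $Bz,Cz\in\K$.

\emph{Step 1. If all $z_i\in\K$, then $(\rho,\sigma)$ is trivial.} By Proposition~\ref{p:cos} we can add constants to the $z_i$ so that $G=cG^5$. Put $Y_i=\pd_i+z_i\pd_z$. Then $Y_i'=0$ and
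\[
(B,C)=\sum_iG^iY_i+cG^5\pd_z .
\]
By Lemma~\ref{l:lin}(a), each $Y_k$ commutes with $B$ and $C$. This says that
\[
\sum_i\kappa_{ki}G^i+c\,\pd_kG^5=0,\qquad\text{where }\kappa_{ki}=\pd_kz_i-\pd_iz_k .
\]
The $\kappa_{ki}$ are first integrals in $\K$, hence constants. For $k=1$ the coefficient of $G^1$ gives $c=-\kappa_{11}=0$. Then all $\kappa_{ki}$ vanish, so $z_i=\pd_if$ for some $f\in\K$.

The law $(\rho-f',\sigma-\dot f)$ is therefore local. The variational derivatives of its density are $B(z-f)$ and $C(z-f)$, and both vanish. Hence it is trivial.

\emph{Step 2. If $f$ is a potential over $\W$ and $f'\in\PP$, then $f\in\PP$.} By Lemma~\ref{l:pol}(b), $\dot f\in\PP$ as well. Step~1 and induction on the degree in the $w^i$ show that every conservation law with components in $\PP$ is trivial. So $f\in\K$, and Lemma~\ref{l:pol}(b) applies again.

\emph{Step 3. Symmetries.} By Proposition~\ref{p:zero} we may assume $d\ne0$. Write the symmetry as $\tilde G'$, where the cosymmetry $\tilde G$ consists of potentials over $\W$, and put $S=\tilde G_*$. As before, $S^{(j)}$ has entries in $\PP$ for $j\ge-1$. The coefficient of $D^0$ in (\ref{L11}) gives
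\[
\bigl(\tilde G_2-3dS_{11}^{(-2)}\bigr)'\in\PP .
\]
By Step~2, $\tilde G_2\in\K$. By Lemma~\ref{l:pol}(a), it differs from an element of $\PP$ by a function of $x,t$.

Applying $U_0$ to the equation $u\tilde G_1'=(D^3-D_t)\tilde G_2$ gives
\[
\tilde G_1'=U_0(D^3-D_t)\tilde G_2-u\bigl((S_{11}^{(0)})'+S_{11}^{(-1)}\bigr)\in\PP .
\]
By Step~2, $\tilde G_1\in\K$. Proposition~\ref{p:cos} now proves the assertion about symmetries.

\emph{Step 4. All $z_i$ belong to $\K$.} For the cosymmetry (\ref{char}), put $S=G_*$. The series $S+z_3+z_4\M$ has coefficients in $\K$.

Let $d\ne0$. Remark~\ref{r:tri} and Lemma~\ref{l:pol}(b) show that $S^{(j)}$ has entries in $\PP$ for $j\ge3$, and that $(S_{22}^{(2)})'\in\PP$. Since $S_{22}^{(2)}+z_4\in\K$, Step~2 gives $z_4\in\K$. Continuing downwards to $S_{22}^{(0)}$, we get $z_3\in\K$ in the same way.

Let $d=0$. By (\ref{R}), the coefficients of $R_2+z_3D+z_4D^3$ at nonnegative powers of $D$ belong to $\K$. The same downward argument, with (\ref{fast}) in place of Remark~\ref{r:tri}, gives $z_4\in\K$ and then $z_3\in\K$.

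In both cases $G'$ is now a symmetry on $\W$. By Step~3, $G$ differs from a combination of $G^3,G^4,G^5$ by a cosymmetry with zero $x$-derivative, that is, by a pair of first integrals. Hence $z_1,z_2\in\K$, and Step~1 finishes the proof.
\end{proof}

\begin{theorem}\label{t:local}
For every real $d$, including $d=0$, the generalized symmetries of (\ref{syst}) are spanned by (\ref{lie}), and its local cosymmetries are spanned by $G^1,\dots,G^4$. Its local conservation laws are spanned by (\ref{laws}) modulo trivial ones.
\end{theorem}

\begin{proof}
The first two assertions follow from Propositions \ref{p:laws} and \ref{p:cos}. By Proposition~\ref{p:laws}, a local conservation law equals $(f',\dot f)$ with $f\in\K$. The functions $\pd_{w^i}f$ are first integrals, hence constants $c_i$. So $f-\sum c_iw^i$ is local.
\end{proof}

We turn to arbitrary coverings. The next proposition provides the induction step.

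\begin{proposition}\label{p:center}
Consider a covering with variables $p,q,z^1,\dots,z^n$, where $n\ge1$. Every nonempty open set contains a smaller one on which some nonzero field $\sum Z^a\pd_{z^a}$ commutes with $D$ and $D_t$.
\end{proposition}

\begin{proof}
Call a field of this form a \emph{$z$-field}. If $d=0$, we work where $u\ne0$.

\emph{One commutation relation suffices.} Suppose that a nonzero $z$-field $Z$ commutes with $\Delta$, where $\Delta=D$, or $d=0$ and $\Delta=D_\tau$. Put $(\tilde\Delta,I_1)=(D_t,t)$ in the first case and $(D_y,p)$ in the second. The $z$-fields $Z_i=\ad_{\tilde\Delta}^iZ$ commute with $\Delta$. On a smaller open set, $Z_0,\dots,Z_{m-1}$ are pointwise independent and $Z_m=\sum_{i<m}a_iZ_i$, for some $m\ge1$. Then $\Delta a_i=0$.

The number of independent solutions of $\Delta f=0$ is bounded, by Lemma~\ref{l:lin}(a) or Lemma~\ref{l:tau}(a). On a still smaller set, all solutions are therefore functions of a maximal independent family $I=(I_1,\dots,I_k)$. On these functions $\tilde\Delta$ acts as a vector field with $\tilde\Delta I_1=1$. The condition $[\tilde\Delta,\sum_{i<m}b_i(I)Z_i]=0$ is thus a linear system of ordinary differential equations for the $b_i$. A nonzero solution gives the required field.

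\emph{The remaining case.} We may now assume that, on every smaller open set, a $z$-field commuting with $D$ is zero, and that for $d=0$ the same holds for $D_\tau$. We shall deduce that $B'=C'=0$. Lemma~\ref{l:triv} then makes the $z^a$ first integrals, and $\pd_{z^1}$ contradicts the assumption.

Put $S=(B,C)_*$. Its coefficients are $z$-fields, because $U_j,V_j$ take constant values on $p,q$. In particular,
\[
S^{(-1)}=\begin{pmatrix}0&[C,B]\\ {}[B,C]&0\end{pmatrix},\quad
S^{(-2)}=\begin{pmatrix}[B,B']&[B,C']\\ {}[C,B']&[C,C']\end{pmatrix},\quad
S_{12}^{(-3)}=[C'',B].
\]
For vertical fields write $Y\sim Z$ if $Y'=Z'$. By Lemma~\ref{l:lin}(a), such fields have the same brackets with $B$, $C$ and all their $x$-derivatives.

If $d\ne0$, Remark~\ref{r:tri} and our assumption give $S=O(-2)$. Together with the coefficients of $D^0$ in (\ref{L22}) and (\ref{L11}), this yields
\begin{equation}\label{rel}
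[B,C]=0,\qquad[C,C']=0,\qquad 3d\,[B,B']\sim C .
\end{equation}

\emph{(i) $d\ne0,1$.} The coefficients of $D$ and $D^0$ in (\ref{L12}) give $[B,C']=0$ and $(1-d)[C'',B]=-B'$. Differentiating the first relation, we rewrite the second as $B'=(1-d)[C',B']$. Hence
\[
0=[C',C]=3d\,[C',[B,B']]=3d\,[B,[C',B']]=\frac{3d}{1-d}[B,B'] .
\]
By (\ref{rel}), $C'=0$, and then $B'=0$.

\emph{(ii) $d=1$.} Put $E=[B,C']$, which equals $[C,B']$ since $[B,C]=0$. The coefficient of $D^0$ in (\ref{L12}) gives $3E\sim B$. It follows that
\[
[C,E]=0,\qquad[C',E]=-\tfrac13E,\qquad[C,B'']=\tfrac13B'+[B',C'] .
\]
Differentiating $[C,C']=0$ in $x$ gives
\[
[C,C'']=0,\qquad[C,C''']=-[C',C''],\qquad[C,C'''']=-2[C',C'''] .
\]
Differentiating it in $t$, with $\dot C=C'''-uB'$, then gives
\[
3[C',C''']=-u\bigl(\tfrac13B'+2[B',C']\bigr)-u_1E .
\]
Taking the bracket with $C$, we obtain
\begin{equation}\label{jordan}
3[C',[C',C'']]=uE .
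\end{equation}

The field $U_0$ commutes with $B$ and $C$, because $S^{(0)}=0$. The identity $[U_0,Z']=[U_0,Z]'+[B,Z]$ then shows that $U_0$ commutes with $C'$ and $E$, and that $[U_0,C'']=E$. So the bracket of (\ref{jordan}) with $U_0$ reads $\frac13E=E$. Thus $E=0$ and $B'=3E'=0$. By (\ref{rel}), $C'=0$.

\emph{(iii) $d=0$.} Let $k\ge0$ be the least integer such that $S_{11}$ and $S_{22}$ are $O(k)$. By (\ref{L12}) and (\ref{L21}), $S_{12}$ and $S_{21}$ are $O(k-2)$. By (\ref{L22}) and our assumption, $S_{22}=O(k-3)$. Put $Z=S_{11}^{(k)}$. The coefficient of $D^k$ in (\ref{L11}) gives
\begin{equation}\label{slowZ}
[D_\tau,u^{k+1}Z]=\begin{cases}0,&k\ge1,\\-uC',&k=0.\end{cases}
\end{equation}
Our assumption excludes $k\ge1$. So $k=0$, and hence $[B,C]=[C,C']=0$.

The coefficients of $D$ and $D^0$ in (\ref{L12}) give
\[
[B,C']=uZ,\qquad[C'',B]=u_1Z-B' .
\]
The field $C$ commutes with $B$, $C'$ and $C''$. By these two relations it also commutes with $Z$ and $B'$. Hence $uZ=[B,C']=[C,B']=0$. Now (\ref{slowZ}) gives $C'=0$, and the second relation gives $B'=0$.
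\end{proof}

\begin{theorem}\label{t:cov}
For every real $d$, each finite-dimensional covering of (\ref{syst}) is equivalent, near each of its points, to a covering
\begin{equation}\label{normal}
z_x=\sum_{i=1}^4\rho_iY_i(z),\qquad z_t=\sum_{i=1}^4\sigma_iY_i(z),
\end{equation}
where $Y_1,\dots,Y_4$ are commuting vector fields on an open subset of $\mathbb R^n$. Conversely, any four commuting fields define a covering by (\ref{normal}).
\end{theorem}

\begin{proof}
The converse follows from (\ref{laws}). We prove the direct assertion in three steps.

\emph{First integrals.} Consider a covering with variables $p,q,z^1,\dots,z^n$, and adjoin $r,s$. We claim that, near every point of a dense open set, the $z^a$ can be replaced by first integrals $c^a$. We use induction on $n$; for $n=0$ there is nothing to prove.

Straighten the field of Proposition~\ref{p:center} to $\pd_{z^n}$. Then no $X^a$ or $T^a$ depends on $z^n$, so $p,q,z^1,\dots,z^{n-1}$ form a covering. By induction we can replace $z^1,\dots,z^{n-1}$ by first integrals. Now $(X^n,T^n)$ is a family of conservation laws on $\W$, with these first integrals as parameters. By Proposition~\ref{p:laws} and the observation after Lemma~\ref{l:pol}, it equals $(f',\dot f)$ for a smooth family $f\in\K$. Take $c^n=z^n-f$.

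\emph{The normal form at generic points.} Take any covering (\ref{cov}), adjoin the $w^i$, and construct $c=(c^1,\dots,c^n)$ as above. Since (\ref{cov}) does not involve the $w^i$, the derivatives $\pd_{w^i}c$ at fixed $z$ are first integrals. They are therefore functions of $c$, say $\pd_{w^i}c=-Y_i(c)$. The fields $Y_i$ commute, by the equality of mixed derivatives. Fix a value $w_0$ of $w$. The equations $c'=\dot c=0$ say that $\tilde z=c|_{w=w_0}$ satisfies (\ref{normal}).

\emph{The remaining points.} On the whole covering (\ref{cov}) define vertical fields $Y_i$ by
\[
Y_4=[V_2,C],\qquad Y_3=[V_0,C],\qquad(B,C)=\sum_{i=1}^4G^iY_i .
\]
As in (\ref{fields}), these are the fields of the normal form wherever that form has been obtained. By continuity they commute everywhere with each other and with $D,D_t$.

Hence $\hat D=D-\sum\rho_iY_i$ and $\hat D_t=D_t-\sum\sigma_iY_i$ define a new covering. Its characteristic element vanishes on a dense set, and so everywhere. Near any point, Lemma~\ref{l:triv} gives coordinates $z$ with $\hat Dz=\hat D_tz=0$. The functions $Y_iz^a$ are first integrals of the new covering, so they depend only on $z$. This is (\ref{normal}).
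\end{proof}

\begin{theorem}\label{t:nonlocal}
Let $d$ be any real number. Near each point of any finite-dimensional covering of (\ref{syst}) the following hold.
\begin{enumerate}
\item[(i)] Every symmetry is a linear combination of the three symmetries (\ref{lie}) whose coefficients are first integrals.
\item[(ii)] After $p,q,r,s$ are adjoined, every cosymmetry is such a combination of $G^1,\dots,G^5$, and every conservation law is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
Bring the covering to the form (\ref{normal}) and adjoin the $w^i$. Near $w=w_0$, the components of
\[
c=\exp\Bigl(-\sum_i(w^i-w_0^i)Y_i\Bigr)z
\]
are first integrals, and each level set of $c$ is an open part of $\W$. Apply Propositions \ref{p:cos} and \ref{p:laws} on each level set. In (i) the coefficients do not depend on $w$, because neither the symmetry nor the three linearly independent symmetries (\ref{lie}) do.
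\end{proof}

\begin{corollary}
Let $\mathsf X,\mathsf T$ be real or complex square matrices of local functions such that $\dot{\mathsf X}-\mathsf T'+[\mathsf X,\mathsf T]=0$. Near each point there are an invertible matrix $g$ of local functions and commuting constant matrices $\mathsf Y_1,\dots,\mathsf Y_4$ with
\[
g^{-1}\mathsf Xg-g^{-1}g'=\sum_i\rho_i\mathsf Y_i,\qquad
g^{-1}\mathsf Tg-g^{-1}\dot g=\sum_i\sigma_i\mathsf Y_i .
\]
\end{corollary}

\begin{proof}
The system $\Psi_x=\mathsf X\Psi$, $\Psi_t=\mathsf T\Psi$ for an invertible matrix $\Psi$ is a covering. Fixing the first integrals $c$ of the last proof gives a solution $\Psi$ defined on $\W$. The matrices $\mathsf Y_i=\Psi^{-1}\pd_{w^i}\Psi$ are annihilated by $D$ and $D_t$, so they are constant. They commute by the equality of mixed derivatives. The matrix $g=\Psi\exp(-\sum w^i\mathsf Y_i)$ does not depend on $w$ and has the required property.
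\end{proof}

Thus a matrix Lax pair for (\ref{syst}), with or without a spectral parameter, locally encodes nothing beyond the four conservation laws (\ref{laws}).

Suppose that a covering has no nonconstant first integrals on any open set. Then the fields $Y_i$ span its fibres at generic points, and there they can all be made constant. Such a covering therefore has at most four variables, and near a generic point these can be taken to be linear combinations of $p,q,r,s$. In this sense $\W$ is the universal finite-dimensional covering of the Majda--Biello system. Finite dimension cannot be dropped: adjoining a general solution of the linearized system with all its $x$-derivatives gives an infinite-dimensional covering with a new symmetry.

\end{document}
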